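# A short elementary proof that every compact operator is a commutator of compact operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu recently proved that every compact operator $T$ on a separable infinite-dimensional Hilbert space is a commutator of two compact operators of norm at most $c\|T\|^{1/2}$. We give a short self-contained proof. One explicit model writes all matrix units as commutators with a common compact factor. A regrouping of an orthonormal basis then makes the resulting series for $T$ converge absolutely. The construction gives $c=2$ directly, and $c=1$ after a Schur test.

## 1. Introduction

Let $H$ be a separable infinite-dimensional complex Hilbert space, and write $[A,B]=AB-BA$.

**Theorem 1.** *For every compact operator $T$ on $H$ there are compact operators $A,B$ with*
$$T=[A,B],\qquad \max\{\|A\|,\|B\|\}\le 2\|T\|^{1/2}.$$

### Previous results

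Pearcy and Topping [PT] asked in 1971 whether every compact operator is a commutator of compact operators. Anderson [A] proved this for rank-one projections, and for compact operators with an infinite-dimensional reducing null space. Further classes were treated in [BPW, DK, LPPW].

Liu [L] answered the question in September 2026, with the bound $50\sqrt{\kappa\|T\|}$. Here $\kappa\ge4$ is a constant for the theorem of Shen, Wang and Zhi [SWZ], which states that every trace-zero matrix $M$ equals some $[U,V]$ with $\|U\|\|V\|\le\kappa\|M\|$. The proof of that theorem, like the alternative proof by Tran [T], uses the Marcus–Spielman–Srivastava theorem.

Liu's proof also uses Fan's criterion for a zero diagonal, and it splits into two cases. Outside the trace class it needs a quantitative form of a similarity theorem of Fan and Fong. Inside the trace class it needs a second similarity, which moves the trace into a finite-rank corner where Anderson's theorem applies. In both cases the blocks are joined by spectral separation.

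For $T$ in a Schatten class, Liu and Yang [LY] subsequently obtained Schatten-class factors with $\|A\|\|B\|\le6\|T\|$. Their argument again uses a similarity, a trace adjustment and spectral separation. It treats the trace-zero corner by an iterative perturbation scheme. We do not address Schatten-class factors here.

### What is new

Since $50\sqrt\kappa\ge100$, Theorem 1 contains Liu's theorem. Our main contribution is the proof in Sections 2–4, which uses only the basic properties of compact operators. It needs no commutator theorem for matrices, no traces, no similarity of $T$, no spectral separation and no division into cases.

The same construction yields a stronger statement, proved in Section 5.

**Theorem 2.** *Let $\mathcal T$ be a norm-compact set of compact operators on $H$, each of norm at most $1$. There is one compact operator $A$ with $\|A\|\le1$ such that every $T\in\mathcal T$ equals $[A,B_T]$ for a compact $B_T$ with $\|B_T\|\le1$.*

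In particular, the constant $2$ in Theorem 1 can be replaced by $1$. No constant below $1/\sqrt2$ is possible, because $\|[A,B]\|\le2\|A\|\|B\|$.

### The idea and its sources

This subsection is motivation only. On $L^2$ of the unit disc, let $N$ be multiplication by $z$, and let $Z$ be the Cauchy transform, with kernel $1/(\pi(z-w))$. Then $[N,Z]$ is the projection onto the constants. Since $N$ is normal, we can multiply this identity on both sides by polynomials in $N$ and $N^*$. This produces every matrix unit of the basis of Zernike polynomials. An unbounded diagonal conjugation with logarithmic weights then makes $N$ compact. It keeps the other factors compact and only rescales the matrix units.

The two-term formulas for $N$ and $Z$ in the Zernike basis are known; see [EGI] for the Cauchy transform. Anderson's rank-one example, reproduced in [BPW, Section 3], is a different diagonal conjugate of the same pair, up to sign and order. So the first identity in (3) below is essentially his. The use of operator matrices with summable entries to construct commutators goes back to Brown, Halmos and Pearcy [BHP]. Everything we need is verified directly below.

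## 2. All matrix units are commutators

Let $I=\{0,1,2,\dots\}^2$ and $o=(0,0)$, and put $|(a,b)|=a+b$. Let $(e_\alpha)_{\alpha\in I}$ be the standard basis of $\ell^2(I)$, with the convention that $e_{a,b}=0$ if $a<0$ or $b<0$. The matrix unit $E_{\alpha\beta}$ sends $e_\beta$ to $e_\alpha$ and kills the other basis vectors.

An $I\times I$ matrix $Y$ is *banded*, of width $s\ge1$, if its entry $Y(\sigma,\tau)$ vanishes whenever $\sigma$ and $\tau$ are more than $s$ lattice steps apart. Banded matrices, bounded or not, form an algebra acting on the finitely supported vectors.

A banded matrix is a finite sum of weighted shifts $e_\tau\mapsto y_\tau e_{\tau+\gamma}$, with $\gamma\in\mathbb Z^2$. Such a shift has norm at most $\sup|y_\tau|$, and it is compact if $y_\tau\to0$ as $|\tau|\to\infty$. Thus **a banded matrix whose entries tend to zero defines a compact operator.**

Put $r_k=1/\sqrt{k(k+1)}$ for $k\ge1$, and $r_k=0$ for $k\le0$. Writing $n=a+b$ throughout, define
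$$
\begin{aligned}
Ne_{a,b}&=(a+1)\,r_{n+1}\,e_{a+1,b}+b\,r_n\,e_{a,b-1},\\
Ze_{a,b}&=r_{n+1}\,e_{a,b+1}-r_n\,e_{a-1,b}.
\end{aligned}\tag{1}
$$
Both matrices are banded with bounded entries, and
$$
N^*e_{a,b}=(b+1)\,r_{n+1}\,e_{a,b+1}+a\,r_n\,e_{a-1,b}.\tag{2}
$$

**Lemma 3.** *For all $\alpha,\beta\in I$ there is a banded matrix $Y$ with $[N,Y]=E_{\alpha\beta}$ and $Y(\sigma,\tau)=O\big(1/(1+|\tau|)\big)$. The width and the implied constant may depend on $\alpha,\beta$. For $\alpha=\beta=o$ one can take $Y=Z$.*

*Proof.* We first show that
$$[N,Z]=E_{oo},\qquad [N,N^*]=0.\tag{3}$$
Both $Z$ and $N^*$ have the form
$$Ve_{a,b}=f(b+1)\,r_{n+1}e_{a,b+1}+g(a)\,r_ne_{a-1,b}.$$
For any such $V$, the vectors $NVe_{a,b}$ and $VNe_{a,b}$ have the same off-diagonal part, namely
$$(a+1)f(b+1)\,r_{n+1}r_{n+2}\,e_{a+1,b+1}+b\,g(a)\,r_nr_{n-1}\,e_{a-1,b-1}.$$
Hence $[N,V]$ is diagonal. Its entry at $(a,b)$ is
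$$r_{n+1}^2\big[(b+1)f(b+1)-(a+1)g(a+1)\big]-r_n^2\big[bf(b)-ag(a)\big].$$
For $V=Z$ we have $f=1$ and $g=-1$, so the entry is
$$\Delta_n=(n+2)r_{n+1}^2-nr_n^2.$$
This equals $1$ for $n=0$ and $0$ for $n\ge1$. For $V=N^*$ we have $f(t)=g(t)=t$, so the entry is $(b-a)\Delta_n=0$. This proves (3).

By (1), $e_{a+1,b}$ is a linear combination of $Ne_{a,b}$ and $e_{a,b-1}$. By (2), $e_{a,b+1}$ is a linear combination of $N^*e_{a,b}$ and $e_{a-1,b}$. Induction on $|\alpha|$ therefore gives $e_\alpha=p_\alpha e_o$, where $p_\alpha$ is a polynomial in $N$ and $N^*$, and $p_o=1$.

Put $Y=p_\alpha Zp_\beta^*$. By (3),
$$[N,Y]=p_\alpha[N,Z]p_\beta^*=p_\alpha E_{oo}p_\beta^*=E_{\alpha\beta}.$$
The matrices $p_\alpha$ and $p_\beta^*$ are banded with bounded entries, so $Y$ is banded. Each $Y(\sigma,\tau)$ is a combination, with bounded coefficients, of boundedly many entries of $Z$ whose indices lie within bounded distance of $\tau$. These entries are $O(1/(1+|\tau|))$. ∎

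We now make $N$ compact, with norm as small as we like.

**Lemma 4.** *There are compact operators $C_1,C_2,\dots$ on $\ell^2(I)$, with $\|C_m\|\le2/m$, such that for all $m,l\ge1$ and $\alpha,\beta\in I$ the equation*
$$C_mX-XC_l=E_{\alpha\beta}\tag{4}$$
*has a compact solution $X$. For $m=l=1$ and $\alpha=\beta=o$ there is a compact solution $Z_1$ with $\|Z_1\|\le\sqrt2$.*

*Proof.* For $k\ge1$ put $\rho_m(k)=\max\{m,\log k\}$. Both $\rho_m(k)$ and $k/\rho_m(k)$ are nondecreasing in $k$. Let $W_m$ be the diagonal matrix with entries
$$w_m(a,b)=\frac{\rho_m(1)\cdots\rho_m(b)}{\rho_m(1)\cdots\rho_m(a)},$$
where empty products equal $1$. Define $C_m=W_mNW_m^{-1}$. Explicitly,
$$C_me_{a,b}=\frac{(a+1)\,r_{n+1}}{\rho_m(a+1)}\,e_{a+1,b}+\frac{b\,r_n}{\rho_m(b)}\,e_{a,b-1},$$
where the last term is absent if $b=0$. Each coefficient has the form $jr_k/\rho_m(j)$ with $1\le j\le k$ and $k\in\{n,n+1\}$, and
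$$\frac{jr_k}{\rho_m(j)}\le\frac{kr_k}{\rho_m(k)}\le\frac1{\rho_m(k)}.$$
The last quantity is at most $1/m$ and tends to $0$ as $k\to\infty$. So $C_m$ is compact and $\|C_m\|\le2/m$.

Fix $m,l,\alpha,\beta$. Take $Y$ from Lemma 3, say of width $s$, and put
$$X=\frac{w_l(\beta)}{w_m(\alpha)}\,W_mYW_l^{-1}.$$
On finitely supported vectors,
$$C_mX-XC_l=\frac{w_l(\beta)}{w_m(\alpha)}\,W_m[N,Y]W_l^{-1}=E_{\alpha\beta}.$$

To see that $X$ is compact, we use two properties of the weights.

* A lattice step that moves one coordinate between $k-1$ and $k$ multiplies $w_m$ by $\rho_m(k)^{\pm1}$. Hence $w_m(\sigma)/w_m(\tau)\le\rho_m(|\tau|+s)^s$ whenever $Y(\sigma,\tau)\ne0$.
* Since $\rho_m(k)=\rho_l(k)$ for all large $k$, the function $w_m/w_l$ takes only finitely many values.

It follows that, as $|\tau|\to\infty$,
$$(W_mYW_l^{-1})(\sigma,\tau)=\frac{w_m(\sigma)}{w_m(\tau)}\cdot\frac{w_m(\tau)}{w_l(\tau)}\cdot Y(\sigma,\tau)=O\!\left(\frac{(\log|\tau|)^s}{|\tau|}\right).$$
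So $X$ is banded with entries tending to zero, and is therefore compact. By continuity, (4) holds on all of $\ell^2(I)$.

For $m=l=1$ and $\alpha=\beta=o$, this solution is $Z_1=W_1ZW_1^{-1}$:
$$Z_1e_{a,b}=\rho_1(b+1)\,r_{n+1}\,e_{a,b+1}-\rho_1(a)\,r_n\,e_{a-1,b},\tag{5}$$
where the last term is absent if $a=0$. For $1\le j\le k$ we have $\rho_1(j)r_k\le\sqrt k\,r_k\le1/\sqrt2$. Hence $\|Z_1\|\le\sqrt2$. ∎

No bound on the other solutions of (4) will be needed, because the next lemma makes their coefficients as small as we please.

## 3. Regrouping a basis

Let $\Lambda=\{1,2,\dots\}\times I$ and $i_0=(1,o)$.

**Lemma 5.** *Let $T$ be a compact operator on $H$ with $\|T\|\le1$. Let $\varepsilon_i>0$ for $i\in\Lambda$, with $\varepsilon_{i_0}=1$. There is an orthogonal decomposition $H=\bigoplus_{i\in\Lambda}H_i$, with projections $P_i$, such that:*

1. *the dimension $d_m$ of $H_{(m,\alpha)}$ is finite and independent of $\alpha$;*
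2. *$\|P_iT\|\le\varepsilon_i$ and $\|TP_i\|\le\varepsilon_i$ for all $i$.*

*Proof.* Fix an orthonormal basis $(u_k)_{k\ge1}$ of $H$. Let $Q_\nu$ be the projection onto the closed span of $\{u_k:k\ge\nu\}$. Since $T$ is compact, there are integers $\nu_i$ with
$$\|Q_{\nu_i}T\|\le\varepsilon_i,\qquad\|TQ_{\nu_i}\|\le\varepsilon_i,\qquad \nu_{i_0}=1.\tag{6}$$
It suffices to partition the positive integers into finite sets $F_i\subset[\nu_i,\infty)$ such that the size of $F_{(m,\alpha)}$ depends only on $m$. We then take $H_i=\operatorname{span}\{u_k:k\in F_i\}$.

We proceed in stages $m=1,2,\dots$. At the start of stage $m$, the set $R_m$ of unused integers will be infinite and contained in $[\nu_{(m,o)},\infty)$. This holds for $m=1$.

Let $F_{(m,o)}$ be a nonempty finite initial segment of $R_m$ that contains every element of $R_m$ below $\nu_{(m+1,o)}$. Let $d_m$ be its size. Split the rest of $R_m$ into infinite sets $R'$ and $R^\alpha$, for $\alpha\in I\setminus\{o\}$. For each $\alpha\ne o$, let $F_{(m,\alpha)}$ consist of $d_m$ elements of $R^\alpha\cap[\nu_{(m,\alpha)},\infty)$.

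The set $R_{m+1}$ of integers still unused contains $R'$ and lies in $[\nu_{(m+1,o)},\infty)$, so the construction continues. Each stage uses the least unused integer, so every integer is eventually used. ∎

## 4. Proof of Theorem 1

The case $T=0$ is trivial, and by scaling we may assume $\|T\|=1$. Put $\delta=1/100$.

For $i=(m,\alpha)$ and $j=(l,\beta)$ in $\Lambda$, fix a compact solution $X_{ij}$ of (4), taking $X_{i_0i_0}=Z_1$. Enumerate $\Lambda$ as $i_0,i_1,i_2,\dots$. Put $\varepsilon_{i_0}=1$, and for $k\ge1$ choose $\varepsilon_{i_k}>0$ so that
$$\varepsilon_{i_k}\sum_{\max\{p,q\}=k}\|X_{i_pi_q}\|\le2^{-k}\delta.$$
This is possible because the sum has finitely many terms. Then
$$\sum_{i,j\in\Lambda}\min\{\varepsilon_i,\varepsilon_j\}\,\|X_{ij}\|\le\|Z_1\|+\delta<2.\tag{7}$$

Apply Lemma 5. By its first conclusion, we may identify unitarily
$$H=\bigoplus_{m\ge1}\ell^2(I)\otimes\mathbb C^{d_m},\qquad H_{(m,\alpha)}=e_\alpha\otimes\mathbb C^{d_m}.$$
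We regard an operator from the $l$-th summand to the $m$-th as an operator on $H$, extending it by zero. For $i=(m,\alpha)$ and $j=(l,\beta)$ there is a $d_m\times d_l$ matrix $T_{ij}$ with
$$P_iTP_j=E_{\alpha\beta}\otimes T_{ij}.$$
The second conclusion of Lemma 5 gives $\|T_{ij}\|\le\min\{\varepsilon_i,\varepsilon_j\}$. Define
$$A=\bigoplus_{m\ge1}C_m\otimes1_{d_m},\qquad B=\sum_{i,j\in\Lambda}X_{ij}\otimes T_{ij}.$$

Every summand in these two formulas is compact, because each $d_m$ is finite. Since $\|C_m\|\le2/m$, the operator $A$ is compact and $\|A\|\le2$. By (7), the series for $B$ converges absolutely, so $B$ is compact and $\|B\|\le\|Z_1\|+\delta<2$.

Finally, (4) gives
$$[A,\,X_{ij}\otimes T_{ij}]=(C_mX_{ij}-X_{ij}C_l)\otimes T_{ij}=P_iTP_j.$$
Hence $[A,B]=\sum_{i,j}P_iTP_j$, with convergence in norm. Thus $[A,B]$ and $T$ have the same $(i,j)$ block for all $i,j$, and so $[A,B]=T$. ∎

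## 5. Proof of Theorem 2

**A common factor.** In Section 4, the numbers $\varepsilon_i$ do not depend on $T$. The operator $A$ depends on $T$ only through the integers $\nu_i$ in (6). Since $\mathcal T$ is totally bounded, $\|Q_\nu T\|$ and $\|TQ_\nu\|$ tend to $0$ uniformly for $T\in\mathcal T$. So one choice of the $\nu_i$, and hence one $A$, serves all $T\in\mathcal T$.

**The constants.** We have $\|A\|=\sup_m\|C_m\|$ and $\|B_T\|\le\|Z_1\|+0.01$. It remains to show that $\|C_m\|\le1$ and $\|Z_1\|\le0.99$.

We use the Schur test. It states that if $h>0$ on $I$ and
$$\sum_\sigma|X(\sigma,\tau)|\,h(\sigma)\le c\,h(\tau)\qquad\text{for all }\tau,$$
and the same inequalities hold for $X^*$, then $\|X\|\le c$.

For $C_m$, take $h(a,b)=\sqrt{n+1}$. By (1), the weighted sum for $N$ at $\tau=(a,b)$ is
$$(a+1)r_{n+1}\sqrt{n+2}+b\,r_n\sqrt n=\frac{a+1+b}{\sqrt{n+1}}=h(a,b).$$
By (2), the same holds for $N^*$, with $a$ and $b$ exchanged. The entries of $C_m$ lie between $0$ and those of $N$, so $\|C_m\|\le1$.

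For $Z_1$, put $t_0=0$ and $t_k=\rho_1(k)r_k$ for $k\ge1$. Then
$$t_1<0.71,\qquad t_2<0.41,\qquad t_k\le\frac{\log k}{k}\le\frac1e<0.37\quad(k\ge3).$$
Call $|\tau|$ the level of $\tau$. By (5), a row or column of $Z_1$ at level $n$ has at most two nonzero entries. One has its other index at level $n-1$ and modulus at most $t_n$. The other has its other index at level $n+1$ and modulus at most $t_{n+1}$.

Take $h=1$ on levels $0$ and $1$, and $h=2/3$ elsewhere. At levels $0$, $1$, $2$ and $n\ge3$, the weighted sums divided by $h(\tau)$ are respectively at most
$$0.71,\qquad0.71+\tfrac23(0.41),\qquad\tfrac32(0.41)+0.37,\qquad0.74.$$
All four numbers are below $0.99$, so $\|Z_1\|\le0.99$. ∎

### Remarks

1. Let $T_1,T_2,\dots$ be nonzero compact operators. Apply Theorem 2 to $\{0\}\cup\{T_k/(k\|T_k\|):k\ge1\}$. This gives a single compact $A$ and compact operators $B_k$ with $T_k=[A,B_k]$ for all $k$.

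2. All matrices in Section 2 are real, so both theorems also hold on real Hilbert space, with the same proofs.

3. Anderson's own factors cannot replace $C_1$ in Lemma 4. If $C$ lies in a Schatten class, then some power $C^k$ is trace class, and $\operatorname{Tr}(C^k[C,X])=0$ for every bounded $X$. If every matrix unit had the form $[C,X]$, this would force $C^k=0$. Anderson's factors lie in a Schatten class and are not nilpotent. This is why we use logarithmic weights in place of his square roots.
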